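\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Capacity of an\\ Energy Harvesting Sensor Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sensor node that lives on harvested energy cannot spend that energy before it arrives. With an unlimited buffer, its capacity over an AWGN channel is nevertheless that of a transmitter whose average power is the mean harvest. Earlier proofs draw a random codeword and control the buffer along its whole length. We give a proof that does neither. The node is silent for one slot and then sends a fixed number of words of an ordinary code, each paid for before it starts. A union bound completes the argument. The harvest only has to obey the weak law of large numbers, so the stationary ergodic theorem of Rajesh, Sharma and Viswanath follows in full, with a strong converse. The same construction handles processor energy and fading.
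\end{abstract}

\section{Introduction}

A node powered by sunlight or vibration receives its energy at random and stores it in a buffer. At every instant, the total it has spent must not exceed the total it has gathered. A transmission of length $n$ thus faces $n$ random constraints, where the classical additive white Gaussian noise (AWGN) channel has a single deterministic one. The basic theorem of the subject says that with an unlimited buffer this costs no capacity. Ozel and Ulukus proved it for independent, identically distributed (iid) harvests (\cite{ou10}, \cite{ou12}). Rajesh, Sharma and Viswanath proved it independently for all stationary ergodic harvests \cite[Theorem 1]{rsv}. A survey is \cite{survey}.

We first recall the known proofs. In \cite{rsv} an iid Gaussian codeword is clipped to the available energy. A queueing argument shows that the buffer grows without bound. The input and output are then shown to be asymptotically mean stationary (AMS) and ergodic, and decoding rests on Barron's ergodic theorem for densities \cite{barron}. Two schemes are given in \cite{ou10}, \cite{ou12}. In \emph{save-and-transmit}, a silent period precedes an iid Gaussian codeword, and strong laws of Marcinkiewicz--Zygmund type show that the buffer is unlikely ever to run out. In \emph{best-effort-transmit}, unaffordable symbols are dropped. The strong law shows that finitely many are lost, and one then checks that the typicality decoder tolerates the loss.

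Later work gives finite blocklength versions of these schemes (\cite{fty}, \cite{ss}, \cite{fto}, \cite{fyy}). The shortest argument that we can assemble from this literature is save-and-transmit with the power set below the mean harvest, as in \cite{fyy}. There the pointwise ergodic theorem shows that the random walk of energy spent minus energy gathered is almost surely bounded above, and this is combined with random coding. Every one of these proofs controls the whole path of that walk, and uses the distribution of the codeword symbols to do so.

Our contribution is a proof with no such walk. We cut the block into a \emph{fixed} number of slots and put a \emph{separate} codeword in each slot after the first. The ordinary power constraint then bounds the spending in each slot with certainty. It remains only to look at the total harvest at finitely many slot boundaries, and for this the weak law is enough.

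The ingredients have precedents. The silent first slot is the saving phase of \cite{ou10}. That paper also gives the intuition closest to our proof: each interval spends what the previous one gathered. It applies this picture to one long Gaussian word and a growing number of intervals, and turns to strong laws for a rigorous argument. Separate codewords per slot appear in \cite[Section VII]{rsv} and in \cite{fto}, for models in which the harvest itself changes on the time scale of slots. Concatenation with recharging pauses is used for finite batteries in \cite{sop}, and energy constraints on subblocks are studied in \cite{tmv}. Our converse is the usual comparison with the average power constraint (\cite{rsv}, \cite{ou10}), carried out by conditioning on the harvest. For iid harvests, \cite[Remark 1]{fty} observes that the comparison gives a strong converse.

Section II sets up the model. Section III states the main theorem and compares the proofs. Sections IV and V add processor energy and fading, and Section VI concludes. The main theorem is proved in Appendix A. Appendix B reproves the classical coding theorem for completeness, and Appendix C treats the extensions.

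\section{Model and notation}

Time is indexed by $k=0,1,\ldots$. At time $k$ the buffer holds energy $E_k$. The node sends $X_k\in\mathbb{R}$ at a cost $T_k=X_k^2\le E_k$ and harvests $Y_k\ge0$, so that
\[
E_{k+1}=E_k-T_k+Y_k .
\]
The initial energy $E_0$ is any finite constant, possibly zero. Let $A_n=E_0+Y_0+\cdots+Y_{n-1}$ be the energy accumulated before time $n$. Then
\begin{equation}
E_n=A_n-\sum_{k<n}T_k\ \ge\ 0. \label{bal}
\end{equation}
Our only assumption on the harvest is that, for some constant $\mu\in[0,\infty]$,
\begin{equation}
A_n/n\to\mu\quad\text{in probability.} \label{wl}
\end{equation}
In \cite{rsv}, $\{Y_k\}$ is stationary and ergodic. The averages of such a sequence converge in $L^1$ to $\E[Y]$ when this is finite (the mean ergodic theorem, \cite{walters}). So \eqref{wl} holds with $\mu=\E[Y]$. The case $\E[Y]=\infty$ follows by truncating $Y_k$.

The receiver sees $W_k=X_k+N_k$, where the $N_k$ are iid $\mathcal{N}(0,\sigma^2)$. The message $S$ is uniformly distributed, and $S$, $\{Y_k\}$ and $\{N_k\}$ are independent. The symbol $X_k$ may depend on $S$ and on the harvest so far. The decoder of a length $n$ code estimates $S$ from $W^n=(W_0,\ldots,W_{n-1})$, and $P_e$ is its probability of error. A code has rate $R$ if it has at least $e^{nR}$ messages. The rate $R$ is \emph{achievable} if there are such codes for all large $n$ with $P_e\to0$. The capacity is the supremum of the achievable rates. Logarithms are natural, and
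\[
C(P)=\tfrac12\log\left(1+P/\sigma^2\right).
\]

A \emph{$P$-code} of length $n$ is an ordinary code for the AWGN channel, with no buffer. It consists of a decoder and fixed words $x(s)\in\mathbb{R}^n$ with $\|x(s)\|^2\le nP$. We use Shannon's theorem (\cite{sh48}, \cite{sh59}) in the following form.

\medskip
{\bf Classical coding theorem:} Let $0<P<\infty$.
\begin{itemize}
\item[(a)] If $0<R<C(P)$, there are $P$-codes of rate $R$, one for each length $n$, whose error probabilities tend to $0$.
\item[(b)] If $R>C(P)$, there are numbers $\gamma_n\to0$ such that every $P$-code of length $n$ and rate $R$ is decoded correctly with probability at most $\gamma_n$.
\end{itemize}

\section{Capacity of the Ideal System}

In the ideal system the buffer is unlimited and lossless, and only transmission uses energy.

\medskip
{\bf Theorem 1:} Under \eqref{wl} the capacity is $C(\mu)$. In particular, for every stationary ergodic harvest it equals
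\[
\tfrac12\log\left(1+\frac{\E[Y]}{\sigma^2}\right).
\]
At any higher rate $P_e\to1$, even if both ends know the entire harvest in advance.

{\bf Proof:} Given in Appendix A.
\medskip

The direct part comes down to one inequality. Take any $P$-code of length $m$ with error probability $\epsilon_m$. If the node waits for $m$ channel uses and then uses this code $K$ times, then
\begin{equation}
P_e\ \le\ K\epsilon_m+\sum_{j=1}^{K}\Pr[A_{jm}<jmP]. \label{key}
\end{equation}
For fixed $K$ and $P<\mu$, the sum vanishes as $m\to\infty$ by \eqref{wl}. The wait costs a fraction $1/(K+1)$ of the rate, which is as small as we please. The order of the limits is what keeps the proof short. Since $K$ does not grow with $m$, we need no speed of convergence, for the code or for the harvest.

Table I shows the steps that are no longer needed.

\begin{table}[h]
\caption{What the achievability proofs use}
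\centering
\begin{tabular}{|p{3.4cm}|p{2.6cm}|p{5.2cm}|p{4.4cm}|}
\hline
Proof & Code & Energy analysis & Decoding analysis\\
\hline
Clipping \cite{rsv} & random Gaussian & buffer tends to infinity almost surely & AMS theory and Barron's theorem\\
\hline
Best-effort-transmit \cite{ou12}, \cite{fyy} & random Gaussian & strong law or escape probability, to count lost symbols & redone for corrupted codewords\\
\hline
Save-and-transmit \cite{ou12}, \cite{fty}, \cite{ss}, \cite{fto}, \cite{fyy} & random Gaussian & bound on the maximum of a random walk & classical, averaged together with the outage event\\
\hline
This paper & any good code & weak law at $K$ instants & classical, unchanged\\
\hline
\end{tabular}
\end{table}

Because the proof never looks inside the code, any capacity achieving family of AWGN codes can be used with its own decoder. The node reads its buffer only once per slot. On the other hand, \eqref{key} is not meant to give the second order terms obtained in \cite{ss}, \cite{fto} and \cite{fyy} under independence and moment assumptions.

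\section{Capacity with Processor Energy}

Theorems 2--4 of \cite{rsv} extend the main theorem to processor energy and fading. The slot construction applies to these as well. In this section and the next, $\{Y_k\}$ is stationary ergodic with mean $\mu\in(0,\infty)$.

Suppose that being awake at time $k$ costs $Z_k\ge0$, where $\{Z_k\}$ is stationary ergodic with mean $\alpha<\infty$. A sleeping node sends $0$ and pays nothing. The constraint becomes
\[
T_k=X_k^2+Z_k\ind\{X_k\ne0\}\le E_k .
\]
The message, the noise and the process $\{(Y_k,Z_k)\}$ are independent. Put
\begin{equation}
b(x)=x^2+\alpha\ind\{x\neq0\},\qquad
C_\alpha(P)=\sup_{p_X:\ \E[b(X)]\le P}I(X;X+N). \label{ca}
\end{equation}

The cost $b$ charges the mean $\alpha$ for each waking instant. This presumes that the node does not pick cheap instants at which to wake. The presumption is implicit in \cite{rsv}, and we state it as follows. A sequence of codes is \emph{$Z$-blind} if for each $n$ there is a random vector $B^n\in\{0,1\}^n$, independent of $\{Z_k\}$, such that
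\[
\Pr\big[\ind\{X_k\ne0\}=B_k\text{ for all }k<n\big]\to1 .
\]
When $Z_k\equiv\alpha$, every sequence of codes is $Z$-blind.

\medskip
{\bf Theorem 2:} $Z$-blind codes achieve every rate below $C_\alpha(\mu)$ and no rate above it. In particular, $C_\alpha(\mu)$ is the capacity when $Z_k\equiv\alpha$.

{\bf Proof:} Given in Appendix C.
\medskip

When $Z_k$ is random and visible to the node, the converse does need a restriction of this kind.

\medskip
{\bf Example 1}

Let $Y_k\equiv1$, and let the $Z_k$ be iid and uniform on $\{0,2\alpha\}$. At each time $k\ge1$ the node can afford to send a code symbol $U_k=\pm1$ if $Z_k=0$, and to sleep otherwise. This creates the memoryless channel $U\mapsto U\ind\{Z=0\}+N$, whose capacity is positive and the same for all $\alpha>0$. On the other hand, $\E[b(X)]\le1$ forces $p=\Pr[X\neq0]\le1/\alpha$. Conditioning on $\ind\{X\neq0\}$ gives
\[
I(X;X+N)\le h_2(p)+p\,C(1/p),
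\]
where $h_2$ is the binary entropy function. Hence $C_\alpha(1)\to0$ as $\alpha\to\infty$, and for large $\alpha$ the node exceeds this rate.

\section{Fading AWGN Channel}

Now let $W_k=H_kX_k+N_k$. The gains $H_k$ are iid and independent of the message, the noise and the energy processes. Both ends learn $H_k$ at time $k$. With $W=HX+N$, replace the definition in \eqref{ca} by
\begin{equation}
C_\alpha(P)=\sup_{p_{X|H}:\ \E[b(X)]\le P}I(X;W\mid H). \label{cf}
\end{equation}

{\bf Theorem 3:} Theorem 2 holds for the fading channel, with $C_\alpha$ given by \eqref{cf}.

{\bf Proof:} Given in Appendix C.
\medskip

Grouping the input laws by the power allocation $h\mapsto\E[b(X)\mid H=h]$ gives the expression in \cite[Theorem 4]{rsv}. When $Z_k\equiv0$, a Gaussian input is optimal in each fading state, and the capacity is
\[
\sup_{T\ge0:\ \E[T(H)]\le\mu}\E\big[C\big(H^2T(H)\big)\big].
\]
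This is the water filling capacity of \cite{gv}, as in \cite[Theorem 3]{rsv}. In our normalization the optimal allocation has the form $T(h)=(\lambda-\sigma^2/h^2)^+$.

\section{Conclusions}

With an unlimited buffer, the capacity of an energy harvesting node follows from the classical coding theorem, the weak law for the harvest and a union bound. Using a fixed number of separately coded slots removes the need to study the path of the buffer. The same device covers processor energy and fading.

\appendices

\section{Proof of Theorem 1}

Let $0<R<C(\mu)$. Fix $P\in(0,\mu)$ and an integer $K\ge1$ such that $R'=R(K+2)/K<C(P)$. For block length $n$, put $m=\lfloor n/(K+1)\rfloor$. For $j=0,\ldots,K$, slot $j$ consists of the times $jm\le k<(j+1)m$.

\emph{Codebook:} By part (a) of the classical theorem, take a $P$-code $\{x(s)\}$ of length $m$ and rate $R'$ with error probability $\epsilon_m\to0$. Our message is a $K$-tuple $(S_1,\ldots,S_K)$ of its messages. The number of tuples is at least $e^{KmR'}=e^{(K+2)mR}$, which is at least $e^{nR}$ for large $n$.

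\emph{Encoding:} In slot $j\ge1$, send $x(S_j)$ if $E_{jm}\ge mP$. At all other times send $0$. A word is started only when the buffer holds its full cost, so the energy constraint is always met.

\emph{Decoding:} Apply the decoder of the $P$-code to each of the slots $1,\ldots,K$.

\medskip
{\bf Analysis of error events}

An error in $S_j$ requires one of two events.

{\bf E1:} The word $x(S_j)$ is not sent. At most $j-1$ words were sent earlier, so \eqref{bal} gives $E_{jm}\ge A_{jm}-(j-1)mP$. This event therefore implies $A_{jm}<jmP$.

{\bf E2:} The decoder errs when given $x(S_j)$ plus the noise of slot $j$. This has probability $\epsilon_m$.

Summing over $j$ gives \eqref{key}. Since $K$ is fixed and $P<\mu$, \eqref{wl} yields $P_e\to0$.

\medskip
\emph{Converse Part:} Let $R>C(\mu)$, and fix $P>\mu$ with $R>C(P)$. Take any code of length $n$ and rate $R$. Condition on the whole harvest and on any private randomness of the code. The law of the message and the noise is unchanged, and the encoder and decoder become fixed maps. If $A_n\le nP$, then by \eqref{bal} they form a $P$-code. Part (b) and \eqref{wl} give
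\[
1-P_e\ \le\ \gamma_n+\Pr[A_n>nP]\ \to\ 0 .
\]
This proves the theorem. \hfill$\blacksquare$

\section{Proof of the Classical Coding Theorem}

This appendix is standard and does not involve harvesting. The direct part is Shannon's threshold argument \cite{sh57}. The converse is the usual change of measure (\cite{wolf}, \cite{ppv}).

\medskip
{\bf Lemma 1:} Let a memoryless channel have transition density $p(v|u)$. Let $U$ be a random input with output $V$, and let $0<R<I(U;V)\le\infty$. Draw $\lceil e^{nR}\rceil$ words $U^n(s)$ whose letters are independent copies of $U$. Then there is a decoder whose error probability, averaged over the draw, tends to $0$.

{\bf Proof:} Put $q(v)=\E[p(v|U)]$ and fix $r$ with $R<r<I(U;V)$. Decode to $s$ if it is the only message with
\[
\prod_{k<n}p(V_k|U_k(s))>e^{nr}\prod_{k<n}q(V_k).
\]
For the true message, the variables $\log[p(V_k|U_k(s))/q(V_k)]$ are iid with mean $I(U;V)$. By the weak law it passes the test with probability tending to $1$. Any other word is independent of $V^n$, so its left side has conditional mean $\prod_k q(V_k)$. By Markov's inequality it passes with probability at most $e^{-nr}$. There are at most $e^{nR}$ other words, and $e^{n(R-r)}\to0$. \hfill$\blacksquare$

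\medskip
\emph{Part (a):} Choose $P'<P$ with $R<C(P')$. Apply Lemma 1 with $U\sim\mathcal{N}(0,P')$, for which $I(U;U+N)=C(P')$. Keep the decoder, but send the zero word in place of any word of energy above $nP$. This adds at most $\Pr[\|U^n\|^2>nP]\to0$ to the average error. Some draw is no worse than the average.

\emph{Part (b):} Let $p_x$ be the density of $W^n=x+N^n$, and let $q$ be the density of $n$ iid $\mathcal{N}(0,P+\sigma^2)$ variables. If $\|x\|^2\le nP$, then
\[
\frac1n\log\frac{p_x(W^n)}{q(W^n)}\le C(P)+\frac{nP+2\langle x,N^n\rangle+\|N^n\|^2}{2n(P+\sigma^2)}-\frac{\|N^n\|^2}{2n\sigma^2}.
\]
Here $\|N^n\|^2/n\to\sigma^2$ in probability, and $\langle x,N^n\rangle/n$ has mean zero and variance at most $P\sigma^2/n$. Fix $r$ with $C(P)<r<R$. It follows that $\Pr[p_x(W^n)>e^{nr}q(W^n)]\le\delta_n$, where $\delta_n\to0$ does not depend on $x$. A $P$-code with $M\ge e^{nR}$ disjoint decoding regions $\mathcal{D}_s$ is therefore correct with probability
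\[
\frac1M\sum_s\int_{\mathcal{D}_s}p_{x(s)}\le\delta_n+\frac{e^{nr}}{M}\sum_s\int_{\mathcal{D}_s}q\le\delta_n+e^{-n(R-r)} .
\]
Take $\gamma_n$ to be the right side. \hfill$\blacksquare$

\section{Proof of Theorems 2 and 3}

Theorem 2 is the case $H\equiv1$, so we work with \eqref{cf}. The cost is linear in $p_{X|H}$ and the mutual information is concave in it. Hence $C_\alpha$ is nonnegative, nondecreasing and concave. In particular,
\begin{equation}
C_\alpha(tP)\ge t\,C_\alpha(P),\qquad 0<t\le1. \label{conc}
\end{equation}

\emph{Codebook:} Let $0<R<C_\alpha(\mu)$. By \eqref{conc} there are $P<\mu$ and $p_{X|H}$ with $\E[b(X)]<P$ and $R<I(X;W|H)$. Fix $K$ with $R'=R(K+2)/K<I(X;W|H)$. Use the slots and message tuples of Appendix A.

Following \cite{sh58}, write $X=f(U,H)$ with $U$ independent of $H$. For instance, take $U$ uniform on $(0,1)$ and $f(\cdot,h)$ the conditional quantile function. The channel from $U$ to $V=(H,W)$ is memoryless, and $I(U;V)=I(X;W|H)$. Draw a codebook of length $m$ and rate $R'$ as in Lemma 1.

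\emph{Encoding and Decoding:} At time $k$ in slot $j\ge1$ the intended symbol is $X_k'=f(U_{k-jm}(S_j),H_k)$. At other times it is $0$. The node sends $X_k'$ if it can pay for it, and sleeps otherwise. The receiver applies the decoder of Lemma 1 to each of the slots $1,\ldots,K$.

\medskip
{\bf Analysis of error events}

Put $B_k=\ind\{X_k'\ne0\}$ and $p=\Pr[X\ne0]$. With sums taken over slot $j$, the intended cost of that slot is
\[
D_j=\sum (X_k')^2+p\sum Z_k+\sum Z_k(B_k-p).
\]
Under the random draw, the $X_k'$ in one slot are iid copies of $X$, independent of $\{Z_k\}$. Split the last sum according to whether $Z_k\le c$, and bound the first part by its standard deviation. This gives
\[
\frac1m\,\E\Big|\sum Z_k(B_k-p)\Big|\le\frac{c}{\sqrt m}+\E[Z\ind\{Z>c\}]\qquad\text{for every }c>0,
\]
so the left side tends to $0$. The weak law for the other two sums then shows that $D_j/m\to\E[X^2]+p\alpha=\E[b(X)]<P$ in probability. Thus, for each $j=1,\ldots,K$, the following events have vanishing probability.

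{\bf E1:} $A_{jm}<jmP$.

{\bf E2:} The decoder errs on the outputs that the intended symbols of slot $j$ would produce.

{\bf E3:} $D_j>mP$.

Fix a codebook for which the union of these $3K$ events is no more likely than on average. Outside the union, the intended cost up to and including any time $k$ in slot $j$ is at most $jmP\le A_{jm}\le A_k$. By \eqref{bal} every intended symbol is then sent, and the message is decoded correctly. Hence $P_e\to0$. Since $B^n$ depends only on the message and the gains, the codes are $Z$-blind.

\medskip
\emph{Converse Part:} We may assume $C_\alpha(\mu)<\infty$. Take $Z$-blind codes of rate $R$ with $P_e\to0$. Let $G_n$ be the event that the pattern of nonzero symbols differs from $B^n$. Since $\E[(Z_k-\alpha)B_k]=0$,
\[
\big|\E[T_k]-\E[b(X_k)]\big|=\big|\E[(Z_k-\alpha)(\ind\{X_k\neq0\}-B_k)]\big|\le\E\big[|Z_k-\alpha|\,\ind_{G_n}\big].
\]
The right side tends to $0$ uniformly in $k$, because $\Pr[G_n]\to0$ and the $Z_k$ share one integrable law. Taking expectations in \eqref{bal} now gives $\frac1n\sum_{k<n}\E[b(X_k)]\le\mu+o(1)$. By Fano's inequality, memorylessness of the channel and concavity,
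\[
(1-P_e)nR-\log2\le I(S;W^n|H^n)\le\sum_{k<n}I(X_k;W_k|H_k)\le n\,C_\alpha(\mu+o(1)).
\]
By \eqref{conc}, $C_\alpha(P)\le(P/\mu)C_\alpha(\mu)$ for $P\ge\mu$. Dividing by $n$ and letting $n\to\infty$ gives $R\le C_\alpha(\mu)$. \hfill$\blacksquare$

\end{document}
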